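# A short proof of the Chari–Loktev theorem on Weyl modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, elementary proof of the dimension formula and the monomial basis theorem for Weyl modules over $\mathfrak{sl}_{r+1}[t]$. The main step is to pass to coinvariants for the lower triangular currents of $\mathfrak{sl}_r$. There the relations form an ideal in a ring of symmetric polynomials, and the required bound follows from the Jacobi–Trudi formula. No result about Weyl modules is assumed, not even for $\mathfrak{sl}_2$.

## 1. Introduction

### The theorem

Let $\mathfrak g=\mathfrak{sl}_{r+1}(\mathbb C)=\mathfrak n_-\oplus\mathfrak h\oplus\mathfrak n_+$, with matrix units $E_{ab}$, fundamental weights $\omega_i$, and Chevalley generators $e_i=E_{i,i+1}$, $f_i=E_{i+1,i}$, $h_i=[e_i,f_i]$. For $s\in\mathbb N=\{0,1,\dots\}$ write $x(s)=x\otimes t^s\in\mathfrak g[t]$, and identify $x$ with $x(0)$.

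Fix $m\in\mathbb N^r$ and put $\lambda=\sum m_i\omega_i$. The *Weyl module* $W=W(\lambda)$ is the $\mathfrak g[t]$-module generated by a vector $w$ with the defining relations
$$
\mathfrak n_+[t]\,w=0,\qquad h(s)\,w=\delta_{s,0}\,\lambda(h)\,w\quad(h\in\mathfrak h),\qquad f_i^{\,m_i+1}w=0 .\tag{1}
$$

Let $\mathfrak g'=\mathfrak n'_-\oplus\mathfrak h'\oplus\mathfrak n'_+$ be the copy of $\mathfrak{sl}_r$ in the upper left corner. Denote its Weyl modules by $W'(\mu)$. The elements $y_i=E_{r+1,i}$, $1\le i\le r$, commute and span a complement to $\mathfrak n'_-$ in $\mathfrak n_-$.

For $\ell\in\mathbb N^r$ with $\ell\le m$ coordinatewise, let $Y_\ell$ be the set of monomials
$$
\prod_{i=1}^r y_i(s_{i,1})\cdots y_i(s_{i,\ell_i}),\qquad 0\le s_{i,1}\le\dots\le s_{i,\ell_i}\le m_i-\ell_i ,
$$
and let $Y=\bigsqcup_{\ell\le m}Y_\ell$. Then $|Y_\ell|=\prod_i\binom{m_i}{\ell_i}$, and the vectors in $Y_\ell w$ have the dominant $\mathfrak h'$-weight
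$$
\lambda^\ell=\sum_{i=1}^{r-1}(m_i-\ell_i+\ell_{i+1})\,\omega_i .
$$
Define sets of Poincaré–Birkhoff–Witt (PBW) monomials by
$$
\mathcal B^0(0)=\{1\},\qquad \mathcal B^r(\lambda)=\bigsqcup_{\ell\le m}\mathcal B^{r-1}(\lambda^\ell)\,Y_\ell .
$$
These are the sets of [CL, §2.1.2].

**Theorem A** (Chari–Loktev [CL, §§1.5.1, 2.1.3]). *The vectors $bw$, $b\in\mathcal B^r(\lambda)$, form a basis of $W(\lambda)$, and*
$$
\dim W(\lambda)=\prod_{i=1}^r\binom{r+1}{i}^{m_i}.
$$

### Previous proofs

The lower bound on the dimension follows quickly from the fusion product of Feigin and Loktev [FeL1]. The difficulty is the upper bound.

- Chari and Pressley [CP] conjectured the formula and proved the case $r=1$. Chari and Venkatesh [CV] reproved that case by exact sequences for a larger family of modules.
- Chari and Loktev [CL] deduce the general case from the case $r=1$ and the Gelfand–Tsetlin branching rule. They use a filtration indexed by $\mathbb N^{2r}$ and a long analysis of leading terms of the projection $U(\mathfrak g[t])\to U(\mathfrak n_-[t])$.
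- Fourier and Littelmann [FoL] prove the dimension formula in all simply laced types by identifying $W(\lambda)$ with an affine Demazure module. They use the Joseph–Mathieu presentation of Demazure modules and their own earlier tensor product theorem for these modules. Naoi [N] treats the remaining types.
- Nakajima observed that the dimension formula also follows from results of Kashiwara and Beck–Nakajima on global bases; see the introduction of [FoL].
- Feigin and Makedonskyi [FM] induct on $\lambda$ in a larger class of generalized Weyl modules. They use alcove paths, the quantum Bruhat graph, and a separate analysis in ranks one and two.

The recent exterior algebra realization in [CHNT] gives another proof of the lower bound, and takes the upper bound from [CL].

### What is new

We keep the induction on the rank, the count of monomials and the lower bound from [CL], with proofs. The new part is the upper bound, which we obtain from the space of coinvariants
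$$
C=W/\mathfrak n'_-[t]W .
$$
Two things happen in $C$. First, the relations in a given weight form an ideal of symmetric polynomials, so it is enough to exhibit generators. Second, one commutator turns relations for the simple root vector $f_i$ into the same relations for $y_i$, with no error terms.

These observations make up Proposition 2. Together with a formal lifting lemma, it replaces Section 3 of [CL] and also covers the case $r=1$. The only outside inputs are the PBW theorem and the textbook facts (S1) and (S2) below. We do not assume that $W$ is finite-dimensional.

The argument also determines $C$. Let $H_k$ denote the complete homogeneous symmetric polynomial of degree $k$, that is, the sum of all monomials of degree $k$.

**Theorem B.** *The weight spaces of $C$ are indexed by the $\ell\le m$, and are given by*
$$
C_\ell\;\cong\;\bigotimes_{i=1}^r\ \mathbb C[z_{i,1},\dots,z_{i,\ell_i}]^{\mathfrak S_{\ell_i}}\big/\,(H_k:\ k>m_i-\ell_i).
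$$
*The isomorphism is induced by the map $p\mapsto y[p]w$ of Section 3.*

The $i$-th factor is the usual presentation of the cohomology ring of the Grassmannian $\mathrm{Gr}(\ell_i,m_i)$. Descriptions of $W(m_1\omega_1)$ by symmetric polynomials, which cover the case $r=1$, are known; see [CP, §6], [FeL2] and [KM].

## 2. Preliminaries

By PBW, $W=U(\mathfrak n_-[t])w$. Give $E_{ab}(s)$ *depth* $a-b$ and *degree* $s$. The relations (1) are homogeneous, so $W$ is bigraded, with $w$ in bidegree $(0,0)$. All depths in $W$ are nonnegative.

Each $f_i$ acts locally nilpotently on $W$, because a power of $f_i$ kills $w$ and $\operatorname{ad}f_i$ is nilpotent on $\mathfrak g[t]$.

We use two facts about symmetric polynomials in $d$ variables over $\mathbb C$ [M, Ch. I, §§2–3].

**(S1)** They are generated as a unital algebra by the power sums $z_1^k+\dots+z_d^k$, $k\ge1$.

**(S2)** The Schur polynomials $S_\mu$, $\mu_1\ge\dots\ge\mu_d\ge0$, form a basis. The polynomial $S_\mu$ has degree at most $\mu_1$ in each variable, and it satisfies the Jacobi–Trudi formula $S_\mu=\det(H_{\mu_a-a+b})_{a,b=1}^d$.

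Expanding this determinant along its first row shows that $S_\mu$ lies in the ideal $(H_k:k\ge\mu_1)$. When $d=0$, the algebra is $\mathbb C$, we have $H_k=0$ for $k>0$, and we put $\mu_1=0$.

For $x\in\mathfrak g$ and $p\in\mathbb C[z_1,\dots,z_d]$, define $x^d[p]\in U(\mathfrak g[t])$ linearly in $p$ by
$$
x^d[z_1^{s_1}\cdots z_d^{s_d}]=x(s_1)\cdots x(s_d).
$$
The next lemma is a well-known consequence of Garland's identity [G], used in [CP]. We prove it directly.

**Lemma 1.** *If $d,k\in\mathbb N$ and $d+k>m_i$, then $f_i^{\,d}[H_k]\,w=0$.*

*Proof.* Drop the index $i$ and induct on $k$. The case $k=0$ follows from (1), and the case $d=0<k$ is trivial. So let $d,k\ge1$.

We have $[e(1),f(s)]=h(s+1)$ and $[h(s+1),f(s')]=-2f(s+s'+1)$. Both $e(1)$ and $h(s+1)$ kill $w$. Hence
$$
e(1)\,f(s_0)\cdots f(s_d)\,w=-2\sum_{a<b}f(s_a+s_b+1)\prod_{c\ne a,b}f(s_c)\;w .
$$
Sum this over all $s\in\mathbb N^{d+1}$ with $s_0+\dots+s_d=k-1$. The $\binom{d+1}{2}$ pairs $a<b$ contribute equally, and a number $u_1\in\mathbb N$ can be written as $s_a+s_b+1$ in exactly $u_1$ ways. Therefore
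$$
e(1)\,f^{d+1}[H_{k-1}]\,w=-d(d+1)\sum_{u_1+\dots+u_d=k}u_1\,f(u_1)\cdots f(u_d)\,w=-(d+1)k\;f^d[H_k]\,w .
$$
In the last step we replaced the coefficient $u_1$ by $k/d$, using symmetry. The left side vanishes by induction. ∎

## 3. The coinvariants

Write $\equiv$ for congruence modulo $\mathfrak n'_-[t]W$.

**Proposition 2.** *The image of $Yw$ spans $C$.*

*Proof.* Fix any $\ell\in\mathbb N^r$, and take $r$ groups of variables $\mathbf z_i=(z_{i,1},\dots,z_{i,\ell_i})$. For a polynomial $p$ in all these variables, define $y[p]$ linearly in $p$ by
$$
y\big[p_1(\mathbf z_1)\cdots p_r(\mathbf z_r)\big]=y_1^{\ell_1}[p_1]\cdots y_r^{\ell_r}[p_r].
$$
Let $C_\ell\subset C$ consist of the images of all the vectors $y[p]w$. By PBW, with the factors from $\mathfrak n'_-[t]$ placed on the left, $C=\sum_\ell C_\ell$.

The $y_i(s)$ commute, so $y[p]$ does not change when $p$ is averaged over the permutations of each group. It therefore suffices to take $p$ in the algebra $\Lambda$ of polynomials that are symmetric in each group. Thus
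$$
C_\ell\cong\Lambda/K,\qquad K=\{p\in\Lambda:\ y[p]w\equiv0\}.
$$

*Step 1: $K$ is an ideal.* The element $D_i=\frac1{r+1}\mathrm{Id}-E_{ii}\in\mathfrak h$ satisfies $[D_i,y_j]=\delta_{ij}y_j$. For $k\ge1$ we have $D_i(k)w=0$, so
$$
D_i(k)\,y[p]\,w=y\big[(z_{i,1}^k+\dots+z_{i,\ell_i}^k)\,p\big]\,w .
$$
The operator $D_i(k)$ preserves $\mathfrak n'_-[t]W$, since $[\mathfrak h,\mathfrak n'_-]\subset\mathfrak n'_-$. Hence $K$ is stable under multiplication by the power sums of each group. By (S1) it is an ideal.

*Step 2: $H_k(\mathbf z_i)\in K$ for every $k\in\mathbb N$ with $k>m_i-\ell_i$.* If $i=r$, then $y_r=f_r$. The claim follows on multiplying the relation $y_r^{\ell_r}[H_k]w=0$ of Lemma 1 by $\prod_{j<r}y_j^{\ell_j}$.

Let $i<r$. Then $f_i\in\mathfrak n'_-$ and $[y_j,f_i]=\delta_{j,i+1}\,y_i$. So for all $v\in W$ and $a\ge1$,
$$
y_{i+1}^{\,a}\,f_i(s)\,v\;\equiv\;a\;y_{i+1}^{\,a-1}\,y_i(s)\,v .
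$$
Apply this $\ell_i$ times, each time moving the new factor $y_i(s)$ to the right of the remaining factors $f_i(s')$, with which it commutes. We obtain
$$
y_{i+1}^{\,\ell_i+\ell_{i+1}}\;f_i^{\,\ell_i}[H_k]\;v\;\equiv\;\frac{(\ell_i+\ell_{i+1})!}{\ell_{i+1}!}\;y_{i+1}^{\,\ell_{i+1}}\;y_i^{\,\ell_i}[H_k]\;v .
$$
Take $v=\prod_{j\ne i,i+1}y_j^{\ell_j}\,w$. These $y_j$ commute with every $f_i(s)$, so the left side is zero by Lemma 1. The right side is a nonzero multiple of $y[H_k(\mathbf z_i)]w$. This proves the claim.

*Step 3: conclusion.* Let $I\subset\Lambda$ be the ideal generated by the polynomials of Step 2. We have shown that $I\subset K$. If $\ell_i>m_i$ for some $i$, then $1=H_0\in I$, and so $C_\ell=0$.

Now let $\ell\le m$. By (S2), $\Lambda/I$ is spanned by the products
$$
p=\prod_i S_{\mu^{(i)}}(\mathbf z_i)\qquad\text{with } \mu^{(i)}_1\le m_i-\ell_i\ \text{ for all } i. \tag{2}
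$$
Such a product has degree at most $m_i-\ell_i$ in each variable $z_{i,a}$. Hence $y[p]$ is a linear combination of elements of $Y_\ell$. ∎

## 4. From the coinvariants to the module

The next lemma is a variant of the standard filtration by highest weight vectors; compare [BCM].

**Lemma 3.** *Let $X\subset Y$ be a subset such that the image of $Xw$ spans $C$. List its elements as $x_1,\dots,x_N$ in order of weakly increasing depth and, within each depth, of weakly decreasing degree. Put*
$$
v_k=x_kw,\qquad M_k=\sum_{j\le k}U(\mathfrak g'[t])\,v_j,\qquad M_0=0 .
$$
*Then $M_N=W$. If $x_k\in Y_\ell$, there is a surjection of $\mathfrak g'[t]$-modules $W'(\lambda^\ell)\to M_k/M_{k-1}$ that sends the generator to the class $\bar v_k$ of $v_k$.*

*Proof.* We have $W=\sum_j\mathbb Cv_j+\mathfrak n'_-[t]W$, and $\mathfrak n'_-[t]$ strictly raises depth. Induction on depth gives
$$
W=\sum_jU(\mathfrak n'_-[t])\,v_j . \tag{3}
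$$
In particular $M_N=W$. It remains to check the relations (1), for $\mathfrak g'$ and $\lambda^\ell$, on the vector $\bar v_k$. This vector has weight $\lambda^\ell$.

Let $\xi$ be a bihomogeneous element of $\mathfrak n'_+[t]$ or of $\mathfrak h'\otimes t\mathbb C[t]$. Then $\xi$ either lowers depth, or preserves depth and raises degree. By (3) we can write $\xi v_k=\sum_j u_jv_j$, where the $u_j\in U(\mathfrak n'_-[t])$ are bihomogeneous and every term has the bidegree of $\xi v_k$.

Each $u_j$ is a scalar or has positive depth. So in a nonzero term, either $v_j$ has smaller depth than $v_k$, or it has the same depth and larger degree. In both cases $j<k$. Hence $\xi\bar v_k=0$.

Finally, let $i<r$ and $c=\lambda^\ell(h_i)$. We have $f_i^{\,a}\bar v_k=0$ for large $a$, by local nilpotence. The identity $e_if_i^{\,a}\bar v_k=a(c-a+1)f_i^{\,a-1}\bar v_k$ and descending induction on $a$ give $f_i^{\,c+1}\bar v_k=0$. ∎

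## 5. Proof of Theorem A

We induct on $r$. For $r=0$ we have $\mathfrak g=0$ and $W=\mathbb Cw$, so there is nothing to prove. Let $r\ge1$.

**Spanning.** By Proposition 2, Lemma 3 applies with $X=Y$. If $x_k\in Y_\ell$, the induction hypothesis shows that $\mathcal B^{r-1}(\lambda^\ell)\,x_kw$ spans $M_k$ modulo $M_{k-1}$. Hence $\mathcal B^r(\lambda)w$ spans $W$.

**Counting.** By the induction hypothesis, the equalities $\binom r0=\binom rr=1$, and the binomial theorem,
$$
\begin{aligned}
|\mathcal B^r(\lambda)|&=\sum_{\ell\le m}\ \prod_{i=1}^r\binom{m_i}{\ell_i}\prod_{i=1}^{r-1}\binom ri^{m_i-\ell_i+\ell_{i+1}}\\
&=\prod_{i=1}^r\ \sum_{\ell_i=0}^{m_i}\binom{m_i}{\ell_i}\binom ri^{m_i-\ell_i}\binom r{i-1}^{\ell_i}
=\prod_{i=1}^r\binom{r+1}i^{m_i}.
\end{aligned}
$$

**Lower bound** (the fusion construction of [FeL1]). Let
$$
T=\bigotimes_{i=1}^r\Big(\textstyle\bigwedge^i\mathbb C^{r+1}\Big)^{\otimes m_i},
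$$
and let $v$ be the tensor product of the highest weight vectors. Attach distinct numbers $c_a\in\mathbb C$ to the tensor factors. Let $x(s)$ act as $\sum_ac_a^s\,x^{(a)}$, where $x^{(a)}$ is $x$ acting in the $a$-th factor.

By Lagrange interpolation, each $x^{(a)}$ is the action of an element of $\mathfrak g[t]$. So $v$ generates $T$. The vector $v$ has weight $\lambda$ and satisfies
$$
\mathfrak n_+[t]v=0,\qquad f_i^{\,m_i+1}v=0,\qquad \mathfrak h[t]v\subset\mathbb Cv .
$$

Let $T_d$ be the span of the vectors $uv$ with $u\in U(\mathfrak g[t])$ of degree at most $d$, and let $T_{-1}=0$. Then $\operatorname{gr}T=\bigoplus_dT_d/T_{d-1}$ is a graded $\mathfrak g[t]$-module generated by $v\in T_0$. For $h\in\mathfrak h$ and $s\ge1$ we have $h(s)v\in T_0\subset T_{s-1}$, so $h(s)$ kills $v$ in $\operatorname{gr}T$.

Thus all the relations (1) hold in $\operatorname{gr}T$, which is therefore a quotient of $W$. We get
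$$
\dim W\ge\dim T=\prod_{i=1}^r\binom{r+1}i^{m_i}=|\mathcal B^r(\lambda)| .
$$
So the spanning family $(bw)_{b\in\mathcal B^r(\lambda)}$ is a basis. ∎

Equality of dimensions gives two further results of [CL]. The fusion product $\operatorname{gr}T$ is isomorphic to $W(\lambda)$, and so does not depend on the points $c_a$. Also, for $X=Y$ every surjection in Lemma 3 is an isomorphism, so $W(\lambda)$ is filtered by Weyl modules for $\mathfrak{sl}_r[t]$.

## 6. Proof of Theorem B

Suppose that the image of $Xw$ spanned $C$ for some proper subset $X\subsetneq Y$. Lemma 3 and Theorem A would then give
$$
\dim W\le\sum_{\ell\le m}|X\cap Y_\ell|\,\dim W'(\lambda^\ell)<|\mathcal B^r(\lambda)|=\dim W,
$$
a contradiction. So the images of the vectors $xw$, $x\in Y$, form a basis of $C$.

The spaces $C_\ell$ have distinct $\mathfrak h$-weights. Hence they are the weight spaces of $C$, and $\dim\Lambda/K=\dim C_\ell=|Y_\ell|$ for $\ell\le m$. On the other hand, $I\subset K$, and $\Lambda/I$ is spanned by the $|Y_\ell|$ products (2). Therefore $I=K$, which is the assertion. ∎
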